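\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\cba}{c_{\beta-\alpha}}
\newcommand{\sba}{s_{\beta-\alpha}}
\newcommand{\tb}{t_\beta}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\GeV}{~\mathrm{GeV}}

\title{Discovery potential for a heavy Higgs boson in $e^+e^-\to HA$\\
beyond the top-pair kinematic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The search for the heavy CP-even scalar $H$ of the Type-I two-Higgs-doublet model (2HDM) is examined at $\sqrt s=500\GeV$ with $10~\mathrm{ab}^{-1}$, in the benchmark $m_A=m_{H^\pm}=m_H$. The strongest existing projection for $H\to WW$ uses $e^+e^-\to ZH$, whose rate vanishes in the alignment limit. Here the same decay is sought in $e^+e^-\to HA$ with $A\to b\bar b$. We prove that, for on-shell $t$ and $W$, the two $b$ jets of a top-pair event obey $E_{bb}+|\vec p_{bb}|\le\sqrt s\,(1-m_W^2/m_t^2)=391\GeV$, even in the presence of radiation, and we obtain their distribution near this boundary in closed form. The signal lies beyond the boundary for $m_H<206\GeV$. With stated assumptions on efficiencies and residual backgrounds, adding this channel gives expected significances of $94$, $46$ and $18.6$ at $m_H=160$, $180$ and $200\GeV$, against best published values of $25.3$, $19.0$ and $14.4$. At $\tan\beta=10$ the $5\sigma$ reach extends to $|\cos(\beta-\alpha)|=0.003$--$0.006$, about an order of magnitude below that of $ZH$. The projection is analytic and uses no simulation.
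\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether the $125\GeV$ Higgs boson~\cite{discovery} has scalar partners is still unknown. The Type-I 2HDM~\cite{Branco} is a difficult case for the LHC, because all Yukawa couplings of the new states can be small. A CP-even scalar $H$ of $160$--$240\GeV$ that decays to $WW$ is only weakly constrained~\cite{HashemiCut}, which makes it a natural target for a lepton collider.

The most sensitive study of this scenario that we know of is Ref.~\cite{HashemiML}. It analyses $e^+e^-\to ZH$ in the $4j2\ell$ and $4j2\nu$ final states with a two-dimensional template in classifier score and mass. At the reference point $(\cba,\tb)=(0.2,5)$ its better channel gives significances from $25.3$ at $160\GeV$ to $11.5$ at $240\GeV$. Related projections use the recoil mass~\cite{ILDrecoil} or $WW$ fusion at CLIC~\cite{Krab}. All these rates are proportional to $\cba^2$, so no classifier can close the band around $\cba=0$.

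The benchmark of Ref.~\cite{HashemiML} has $m_A=m_H$, and therefore also contains the process
\begin{equation}
e^+e^-\to HA,\qquad H\to W^+W^-,\qquad A\to b\bar b ,
\end{equation}
whose production rate is proportional to $\sba^2$. Pair production is a classic channel~\cite{DKOZ}, and its fermionic final states have been studied in detail~\cite{Desch,KYZ}. Those searches weaken once $H\to WW$ takes over, which in Type I happens very close to alignment. The $WWA$ final state has been considered in the MSSM~\cite{Moretti}. Its difficulty is that $t\bar t$ production yields the same particles at a far higher rate.

We remove most of this background with a light-cone endpoint. Endpoints for pairs of decaying particles are an old idea~\cite{FF,MT2,Tovey}, and the one used here belongs to that family. We have not found its radiation-independent form, its distribution or this application in the literature.

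The main results are:
\begin{itemize}
\item an exact kinematic boundary for the $b$-jet pair in $t\bar t$ events, with a bound on the leakage across it;
\item an expected significance at the reference point that is $3.7$, $2.4$ and $1.3$ times the best value of Ref.~\cite{HashemiML} at $m_H=160$, $180$ and $200\GeV$;
\item expected $95\%$ CL exclusion at these masses for $|\cba|\,\tb\ge0.031$, throughout $|\cba|\le0.3$ and $1\le\tb\le10$.
\end{itemize}
The first item is proved. The other two are projections that depend on the inputs of Sec.~\ref{sec:selection} and on a first-order expansion near the boundary. At $220$ and $240\GeV$ the method adds nothing.

We keep the model, the energy, the unpolarised beams and the luminosity of the earlier work. Ref.~\cite{HashemiML} quotes $10~\mathrm{fb}^{-1}$, which would give only $0.6$ signal events in $4j2\ell$ at $160\GeV$ before any cut. Its parent study~\cite{HashemiCut} uses the same events with $10~\mathrm{ab}^{-1}$, and we read its significances as referring to that value.

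Sections~\ref{sec:model} and~\ref{sec:selection} fix the rates and the selection. The boundary is derived in Sec.~\ref{sec:boundary} and the statistical treatment in Sec.~\ref{sec:stats}. Results, caveats and conclusions follow in Secs.~\ref{sec:results}--\ref{sec:conclusions}.

\section{Rates in the Type-I two-Higgs-doublet model}
\label{sec:model}

Write $m=m_H=m_A=m_{H^\pm}$, and take $m_{12}^2=m^2\sin\beta\cos\beta$ as in Ref.~\cite{HashemiCut}. We use $m_t=172.5\GeV$, $m_W=80.37\GeV$ and $m_h=125\GeV$. The Born cross section is~\cite{Anatomy}
\begin{equation}
\sigma(HA)=\sba^2\,\sigma_0,\qquad
\sigma_0=\frac{G_F^2m_Z^4\,(v_e^2+a_e^2)}{96\pi s\,(1-m_Z^2/s)^2}\,\beta_A^3=52.3~\mathrm{fb}\times\beta_A^3 ,
\end{equation}
with $\beta_A^2=1-4m^2/s$, $a_e=-1$ and $v_e=-1+4\sin^2\theta_W$.

The widths of $A$ into fermions and gluons scale as $\cot^2\beta$, and its width into $Z^*h$ as $\cba^2$. In terms of $\tau=|\cba|\,\tb$,
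\begin{equation}
\BR(A\to b\bar b)=\frac{\Gamma_b}{\Gamma_f+\tau^2\,\Gamma_{Zh}} .
\label{eq:BRA}
\end{equation}
The three coefficients are computed in Appendix~\ref{app:widths}.

Relative to a Standard Model (SM) Higgs boson, $H$ couples to gauge bosons with strength $\cba$ and to fermions with strength $\kappa=\cba-\sba\cot\beta$. Let $R$ be the SM ratio of the fermionic and gluonic widths to the $WW+ZZ$ width, and let $f_W$ be the $WW$ share of the latter~\cite{YR}. Since $|\kappa|\le|\cba|+\cot\beta$,
\begin{equation}
\BR(H\to WW)=f_WX,\qquad
X=\frac{1}{1+R\,\kappa^2/\cba^2}\ \ge\ \frac{1}{1+R\,(1+1/\tau)^2}.
\label{eq:X}
\end{equation}
Photonic decays, below one per cent, are neglected. At the reference point $\tau=1$, $\kappa=0.004$ and $X\simeq1$. The signal rate is
\begin{equation}
\Sigma=\sigma(HA)\,\BR(A\to b\bar b)\,\BR(H\to WW),
\end{equation}
and Table~\ref{tab:rates} lists its ingredients.

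\begin{table}[ht]
\centering
\caption{Inputs to the signal rate. Widths are in MeV and cross sections in fb. The last column is $\Sigma$ at $(\cba,\tb)=(0.2,5)$.}
\label{tab:rates}
\begin{tabular}{rccccccc}
\toprule
$m$ [GeV] & $\sigma_0$ & $\Gamma_b$ & $\Gamma_f$ & $\Gamma_{Zh}$ & $R$ & $f_W$ & $\Sigma$\\
\midrule
160 & 23.7 & 2.9 & 5.3 & 0.05 & 0.052 & 0.95 & 11.7\\
180 & 17.5 & 3.2 & 6.5 & 0.43 & 0.0077 & 0.93 & 7.2\\
200 & 11.3 & 3.5 & 7.9 & 2.5 & 0.0039 & 0.74 & 2.7\\
\bottomrule
\end{tabular}
\end{table}

\section{Event selection and detector inputs}
\label{sec:selection}

The preselection asks for two $b$-tagged jets and two $W$ candidates, with no further hard object. A $W$ candidate is an isolated $e$ or $\mu$, or a pair of untagged jets with a mass near $m_W$. Events without a lepton must have no large missing momentum. A $b$ jet containing an identified lepton is rejected, which removes most jets that lose energy to neutrinos. These events are disjoint from those of Ref.~\cite{HashemiML}.

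From the two $b$ jets we form the mass $m_{bb}$ and
\begin{equation}
\Lambda=E_{bb}+|\vec p_{bb}| .
\end{equation}
At full energy the signal has $\Lambda_A=\tfrac12\sqrt s\,(1+\beta_A)$, which is $442$, $423$ and $400\GeV$ for the three masses. The signal region is
\begin{equation}
\Lambda>\Lambda_0=0.95\,\Lambda_A,\qquad |m_{bb}/m-1|<0.07 .
\label{eq:SR}
\end{equation}
All other preselected events form the control region. The following inputs are assumed.

\paragraph{Preselection.} Signal and $t\bar t$ events have the same particle content and are given the same efficiency, $\epsilon=0.12$. This is the product of $0.8^2$ for $b$ tagging~\cite{LCFI}, $0.62^2$ for the lepton veto inside the jets, $0.79$ for the $W$ branching ratios, and $0.6$ for reconstructing both $W$ candidates.

\paragraph{Signal region.} A fraction $K=0.35$ of the preselected Born-level signal is taken to satisfy Eq.~(\ref{eq:SR}). It has three factors.
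\begin{itemize}
\item Initial-state radiation removes less than $6\%$ of $s$ with probability $0.06^{\,b}(1+3b/4)=0.77$, where $b=(2\alpha/\pi)[\ln(s/m_e^2)-1]=0.124$. At the ILC, $58\%$ of the luminosity lies within $1\%$ of the nominal energy~\cite{TDR}. Counting only these collisions gives $0.45$.
\item Gluon radiation out of the $b$ jets is assigned a factor $0.85$.
\item A jet energy resolution of $3.7\%$, the upper end of the ILD range~\cite{SueharaList}, gives about $0.92$.
\end{itemize}
The first two losses also deplete the background near the boundary, but we apply them to the signal only.

\paragraph{Backgrounds.} The Born $t\bar t$ cross section is about $570~\mathrm{fb}$. We use $650~\mathrm{fb}$ to allow for QCD corrections, so the preselection contains $N_B=7.8\times10^5$ events. The fraction $r_{t\bar t}$ that enters the signal region is calculated below.

For everything else we add an allowance $r_0=10^{-3}$, equivalent to $0.65~\mathrm{fb}$ of $WWb\bar b$ inside the signal region. It stands for mistagged or misclustered jets, non-resonant $WWb\bar b$, and multi-boson and multi-jet production. Pairs from $Z\to b\bar b$ and $h\to b\bar b$ lie well below the mass window. The total background fraction is $r=r_{t\bar t}+r_0$.

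\section{The top-pair boundary}
\label{sec:boundary}

Throughout this section $n$ is a future-directed null vector, and $Q=(\sqrt s,\vec0)$ is the nominal total momentum. For a momentum $P$, the quantity $E+|\vec P|$ is the maximum of $n\cdot P$ over $n=(1,\hat n)$. We define
\begin{equation}
z=1-m_W^2/m_t^2=0.783 .
\end{equation}

\subsection{Position of the boundary}

\emph{Suppose that the $t$ and $W$ are on shell, and that the two $b$ jets contain only top decay products that do not come from a $W$. Then}
\begin{equation}
\Lambda\le z\sqrt s=391\GeV ,
\label{eq:boundary}
\end{equation}
\emph{whatever is radiated in production or decay, and whichever particles are lost from the jets.}

To prove this, write $t=W+J$, where $J$ is the total momentum of the $b$ quark and of all radiation in the decay. In the top rest frame $|\vec p_W|=|\vec p_J|\le E_J$, so $E_W+|\vec p_W|\le m_t$. Hence, for $n=(1,\hat n)$ in that frame,
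\begin{equation}
n\cdot W\ge E_W-|\vec p_W|=\frac{m_W^2}{E_W+|\vec p_W|}\ge\frac{m_W^2}{m_t}=(1-z)\,n\cdot t .
\end{equation}
It follows that $n\cdot J\le z\,n\cdot t$. This relation is homogeneous in $n$, so it holds in every frame.

Every particle has $n\cdot k\ge0$. The total momentum $P$ of the two jets therefore satisfies
\begin{equation}
n\cdot P\le n\cdot(J_1+J_2)\le z\,n\cdot(t_1+t_2)\le z\,n\cdot Q ,
\end{equation}
and maximising over $\hat n$ gives Eq.~(\ref{eq:boundary}).

If the jets also collect a momentum $G$ radiated before the decays, the same chain gives $n\cdot P\le z\sqrt s+(1-z)\,n\cdot G$. Only $22\%$ of such a contribution counts against the bound. The signal has $\Lambda_A>z\sqrt s$ for $m<206\GeV$.

\subsection{Distribution near the boundary}

Consider now two-body decays with massless $b$ quarks, and set $\hat p_i=p_{b_i}/z$ and $q_i=t_i-\hat p_i$. Both vectors are null, with energy $m_t/2$ in the rest frame of $t_i$. With $T=t_1+t_2$, define
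\begin{equation}
\hat\xi=\max_n\frac{n\cdot(\hat p_1+\hat p_2)}{n\cdot T}\le1 .
\end{equation}
Without radiation, $\Lambda=z\sqrt s\,\hat\xi$. Let $\beta_t$ be the top velocity in the pair rest frame, and let $\chi=2\,\mathrm{artanh}\,\beta_t$ be the relative rapidity.

\emph{For independent isotropic decays and any top momenta,}
\begin{align}
\Pr(\hat\xi>1-x)&=2x(1-x)\Bigl(1+\frac{\chi}{\sinh\chi}\Bigr) &&\text{for } 0\le x\le\tfrac12(1-\beta_t),
\label{eq:exact}\\
\Pr(\hat\xi>1-x)&\le4x &&\text{for } 0\le x\le1 .
\label{eq:4x}
\end{align}

For the proof, put $a_i=q_i-x\,t_i$ and $V=a_1+a_2$. The event $\hat\xi>1-x$ occurs when $n\cdot V<0$ for some $n$. This means that $V$ is spacelike or past-directed.

Take the spacelike case first. Let $\nu=1-2x$ and $d^2=1-\nu^2=4x(1-x)$. In the rest frame of $t_i$ one has $a_i=\tfrac12m_t(\nu,\vec e_i)$, with $\vec e_i$ an isotropic unit vector. In the rest frame of $t_2$ write $a_1=\tfrac12m_t(A,\vec A)$. Then $|\vec A|^2=A^2+d^2$, and $A$ is uniform between $\nu\cosh\chi\pm\sinh\chi$.

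The condition $V^2<0$ reads $\vec A\cdot\vec e_2>\nu A-d^2$. By the Cauchy--Schwarz inequality $|\nu A-d^2|\le|\vec A|$, so its probability at fixed $A$ is
\begin{equation}
\frac12\Bigl[1-\frac{\nu A-d^2}{\sqrt{A^2+d^2}}\Bigr].
\end{equation}
The fraction has the primitive $\nu\sqrt{A^2+d^2}-d^2\,\mathrm{arsinh}(A/d)$. At the two endpoints the square root equals $\cosh\chi\pm\nu\sinh\chi$, and the two values of $\mathrm{arsinh}$ differ by $2\chi$. The mean of the fraction is therefore $\nu^2-d^2\chi/\sinh\chi$, which gives the right-hand side of Eq.~(\ref{eq:exact}).

For the past-directed case, introduce
\begin{equation}
w_i=\frac{n\cdot t_i}{n\cdot T},\qquad v_i=\frac{n\cdot q_i}{n\cdot t_i}.
\end{equation}
At fixed $n$ the $v_i$ are independent and uniform on $[0,1]$. A past-directed $V$ requires $w_1v_1+w_2v_2\le x$ for every $n$. Choosing $n$ with $v_1=1$ shows that this has probability zero for $x\le\frac12(1-\beta_t)$, because $w_1\ge\frac12(1-\beta_t)$. Choosing $n$ with $w_1=w_2$ shows that the probability never exceeds $2x^2$. Finally $4x(1-x)+2x^2\le4x$, which proves Eq.~(\ref{eq:4x}).

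\subsection{Leakage from widths and resolution}

An off-shell $W$ and a mismeasured jet energy both rescale the $b$ momentum. We write the measured momenta as $\zeta_i\hat p_i$, with $\zeta_1$ and $\zeta_2$ identically distributed and independent of the decay angles. Define
\begin{equation}
\xi_0=\Lambda_0/\sqrt s,\qquad Y=\frac{\langle(\zeta-\xi_0)_+\rangle}{\xi_0},
\end{equation}
where $y_+=\max(y,0)$.

Since $n\cdot T\le n\cdot Q$, the cut $\Lambda>\Lambda_0$ implies $\hat\xi>\xi_0/\max(\zeta_1,\zeta_2)$. We may therefore apply Eq.~(\ref{eq:4x}) with
\[
x=\Bigl(1-\frac{\xi_0}{\max(\zeta_1,\zeta_2)}\Bigr)_+\le\sum_i\frac{(\zeta_i-\xi_0)_+}{\xi_0}.
\]
If $F$ bounds the enhancement from top spin effects, then
\begin{equation}
r_{t\bar t}\le8FY .
\label{eq:leakbound}
\end{equation}
This holds for any distribution of $\zeta$ and any radiation in production. It makes no use of the mass window.

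For numerical work we take $F=1.5$ (Appendix~\ref{app:spin}) and
\begin{equation}
\zeta=z+u+0.03\,g .
\label{eq:zeta}
\end{equation}
Here $g$ is a standard normal variable, representing the $3.7\%$ resolution. The variable $u$ has a Cauchy distribution of half-width $0.012$, restricted to $|u|\le1-z$.

The $W$ and top widths contribute $m_W\Gamma_W/m_t^2=0.0056$ and $m_W^2\Gamma_t/m_t^3=0.0018$ to this half-width. We have enlarged their sum because the running top width enhances the far tail. Treating an off-shell top as a rescaling is an approximation.

\subsection{Effect of the mass window}

The gain from the $m_{bb}$ window is calculated at full energy and to first order in $\zeta_i-\xi_0$. At this order the cut on $\Lambda$ becomes
\begin{equation}
\min_n\,(w_1v_1+w_2v_2)<x,\qquad x=\sum_iw_i\,\frac{\zeta_i-\xi_0}{\xi_0}.
\end{equation}
Both $q_i$ are then nearly parallel to $n$. If $c$ is the cosine of the angle between $\hat n$ and the top axis, then $w_{1,2}=\frac12(1\mp\beta_tc)$. From $2q_i\cdot t_i=m_t^2$, the energy of $q_i$ is $E_i=m_t^2/(2\sqrt s\,w_i)$, and its direction has density $m_t^2/(4\pi s\,w_i^2)$.

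Let $\theta_i$ be the angle between $\vec q_i$ and $\hat n$, so that $w_iv_i=E_i\theta_i^2/(2\sqrt s)$. The minimum of the sum over $\hat n$ is $m_t^2\theta_{12}^2/(4s)$, where $\theta_{12}$ is the angle between $\vec q_1$ and $\vec q_2$. The accepted cone has solid angle $4\pi s\,x_+/m_t^2$, and hence
\begin{equation}
dP=\frac{m_t^2\,x_+}{s\,w_1^2w_2^2}\,d|c| .
\end{equation}

The rescaled pair mass $M=m_{bb}/z$ is fixed by the same angle:
\[
M^2=s-2\sqrt s\,(E_1+E_2)=s-\frac{m_t^2}{w_1w_2}.
\]
Changing variables gives
\begin{equation}
dP=x_+\,\frac{2}{s\beta_t}\sqrt{\frac{s-M^2}{s\beta_t^2-M^2}}\;dM^2 .
\label{eq:edge}
\end{equation}
As a check, the coefficient of $x_+$ integrates over $0<M^2<s\beta_t^2$ to $2(1+\chi/\sinh\chi)=3.2$, in agreement with Eq.~(\ref{eq:exact}).

Let $C$ be the integral of this coefficient over the window. Convexity gives $\langle x_+\rangle\le Y$, and our baseline is
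\begin{equation}
r=F\,C\,Y+r_0 .
\label{eq:r}
\end{equation}
Unlike Eq.~(\ref{eq:leakbound}), this is a first-order estimate and not a bound. Its values are given in Table~\ref{tab:yields}.

\begin{table}[ht]
\centering
\caption{Background fraction and yields in the signal region at the reference point, for $\mathcal L=10~\mathrm{ab}^{-1}$. Here $B=rN_B$ and $S=K\epsilon\mathcal L\Sigma$.}
\label{tab:yields}
\begin{tabular}{rcccccc}
\toprule
$m$ [GeV] & $\Lambda_0$ [GeV] & $Y$ & $C$ & $r$ & $B$ & $S$\\
\midrule
160 & 420 & 0.0040 & 0.198 & 0.0022 & 1716 & 4914\\
180 & 402 & 0.012 & 0.260 & 0.0057 & 4446 & 3024\\
200 & 380 & 0.043 & 0.340 & 0.023 & 17940 & 1134\\
\bottomrule
\end{tabular}
\end{table}

\section{Statistical methodology}
\label{sec:stats}

\subsection{Profile likelihood}

The template fit of Ref.~\cite{HashemiML} profiles an overall background normalisation constrained at the $10\%$ level. We profile the same parameter but leave it free, which can only lower the significance.

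The preselection contains $N_S=\epsilon\mathcal L\Sigma$ signal events, including those that fall in the control region. The Asimov data are $N=N_B+N_S$ events in total, of which $n_1=rN_B+KN_S$ are in the signal region. Under the background-only hypothesis the fitted yields in the two regions are $rN$ and $(1-r)N$. The Poisson likelihood ratio~\cite{Cowan} is then
\begin{equation}
Z_{HA}^2=2\Bigl[n_1\ln\frac{n_1}{rN}+(N-n_1)\ln\frac{N-n_1}{(1-r)N}\Bigr].
\label{eq:Z}
\end{equation}

For disjoint samples with separate nuisance parameters the Asimov statistics add:
\begin{equation}
Z_{\rm tot}^2=Z_{HA}^2+Z_{ZH}^2,\qquad Z_{ZH}^2=Z_{4j2\ell}^2+Z_{4j2\nu}^2 .
\end{equation}

\subsection{Discovery and exclusion thresholds}

For a small signal, Eq.~(\ref{eq:Z}) reaches a given $Z$ at
\begin{equation}
\Sigma\simeq\frac{Z\sqrt{r(1-r)N_B}}{\epsilon\mathcal L\,(K-r)} .
\label{eq:threshold}
\end{equation}
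The discovery threshold $\Sigma_5$ corresponds to $Z=5$, and the median $95\%$ $\mathrm{CL}_s$ limit $\Sigma_{95}$ to $Z=1.96$. Poisson corrections raise these values by up to $2\%$ and are included below.

\section{Results}
\label{sec:results}

\subsection{Per-mass comparison}

Table~\ref{tab:Z} compares the significances. At $160$ and $180\GeV$ the new channel alone exceeds the combination of both $ZH$ channels, by factors of $3.1$ and $1.9$. At $200\GeV$ the gain is small. The cut then lies inside the top-pair region, and $A\to Z^*h$ reduces the signal.

\begin{table}[ht]
\centering
\caption{Expected significance at $(\cba,\tb)=(0.2,5)$. The second and third columns are the template results of Ref.~\cite{HashemiML}. In the last two rows the gain comes only from combining those two channels.}
\label{tab:Z}
\begin{tabular}{rcccccc}
\toprule
$m$ [GeV] & $Z_{4j2\ell}$ & $Z_{4j2\nu}$ & $Z_{ZH}$ & $Z_{HA}$ & $Z_{\rm tot}$ & $Z_{\rm tot}/Z_{4j2\nu}$\\
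\midrule
160 & 14.65 & 25.30 & 29.2 & 89 & 94 & 3.7\\
180 & 10.84 & 18.98 & 21.9 & 41 & 46 & 2.4\\
200 & 8.69 & 14.39 & 16.8 & 7.9 & 18.6 & 1.3\\
220 & 8.08 & 13.02 & 15.3 & -- & 15.3 & 1.2\\
240 & 7.83 & 11.53 & 13.9 & -- & 13.9 & 1.2\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Reach in the $(\cba,\tb)$ plane}

We consider $|\cba|\le0.3$ and $1\le\tb\le10$, so that $\tau\le3$.

For $\tau\le0.15$ one has $\sba^2\ge0.977$. Equation~(\ref{eq:BRA}) and Table~\ref{tab:rates} then give $\Sigma/X\ge12.0$, $7.8$ and $3.59~\mathrm{fb}$ for the three masses. Each threshold on $\Sigma$ thus fixes a sufficient value $X_*$ of $X$. By Eq.~(\ref{eq:X}), this value is reached when
\begin{equation}
\tau\ge\frac{\rho}{1-\rho},\qquad \rho=\sqrt{\frac{R\,X_*}{1-X_*}} .
\end{equation}
The resulting thresholds $\tau_5$ and $\tau_{95}$ appear in Table~\ref{tab:reach}.

For larger $\tau$ we use $\sba^2\ge0.91$, and evaluate $X$ at the lower end of each interval and $\BR(A\to b\bar b)$ at the upper end. On $0.15\le\tau\le3$ this gives $\Sigma\ge2.5~\mathrm{fb}$ at $160\GeV$ and $\Sigma\ge3.1~\mathrm{fb}$ at $180\GeV$, both above $\Sigma_5$. At $200\GeV$ it gives $\Sigma\ge1.78~\mathrm{fb}>\Sigma_5$ on $0.15\le\tau\le1.3$, and $\Sigma\ge0.86~\mathrm{fb}>\Sigma_{95}$ on $1.3\le\tau\le3$.

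The $HA$ channel therefore excludes all $\tau\ge\tau_{95}$ at the three masses. It reaches $5\sigma$ for all $\tau\ge\tau_5$, except for $\tau>1.3$ at $200\GeV$. There $|\cba|>0.13$, which is within the reach of $ZH$.

To compare with $ZH$, scale its signal by $\mu=(\cba/0.2)^2\le1$, with $X=1$ and the background fixed. The contribution of each bin to $Z^2$ is convex in $\mu$, and its ratio to $\mu^2$ is decreasing. The total thus lies between $\mu^2Z_{ZH}^2$ and $\mu Z_{ZH}^2$. The $5\sigma$ threshold in $|\cba|$ then lies between $0.2\,(5/Z_{ZH})$ and $0.2\,(5/Z_{ZH})^{1/2}$.

At $\tb=10$, the new reach is at least six times smaller than the more favourable of these two values. In the strip that remains, $H$ has a large branching ratio to $b\bar b$, which is the domain of the searches in Refs.~\cite{Desch,KYZ}.

\begin{table}[ht]
\centering
\caption{Thresholds on $\sigma\times\BR$ and on $\tau=|\cba|\tb$. The last two columns give the $5\sigma$ reach in $|\cba|$ at $\tb=10$.}
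\label{tab:reach}
\begin{tabular}{rcccccc}
\toprule
$m$ [GeV] & $\Sigma_{95}$ [fb] & $\Sigma_5$ [fb] & $\tau_{95}$ & $\tau_5$ & $HA$ & $ZH$\\
\midrule
160 & 0.20 & 0.51 & 0.031 & 0.051 & 0.0051 & 0.034--0.083\\
180 & 0.32 & 0.82 & 0.019 & 0.032 & 0.0032 & 0.046--0.096\\
200 & 0.67 & 1.70 & 0.031 & 0.064 & 0.0064 & 0.060--0.109\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Dependence on the assumptions}

Table~\ref{tab:stress} shows three degraded scenarios. The second of them replaces the first-order estimate by the bound of Eq.~(\ref{eq:leakbound}). In all three the channel remains above $5\sigma$ at $160$ and $180\GeV$.

This conclusion extends close to alignment. For $\tau=1$ and $\tb=10$, for example, $\Sigma$ is within a few per cent of its reference value while the $ZH$ rate is four times smaller. At $180\GeV$ the same is true down to $\tau=0.3$, where $|\cba|=0.03$. The result at $200\GeV$ does not survive these changes.

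\begin{table}[ht]
\centering
\caption{$Z_{HA}$ at the reference point under degraded assumptions. The last row uses the counting formula of Ref.~\cite{HashemiML}, which gives $15.9$, $9.2$ and $6.8$ for its own best single window.}
\label{tab:stress}
\begin{tabular}{lccc}
\toprule
Scenario & $160\GeV$ & $180\GeV$ & $200\GeV$\\
\midrule
Baseline & 89 & 41 & 7.9\\
$K$ halved and $r$ tripled & 31 & 12 & 1.5\\
$r=8FY+r_0$ (no credit for the mass window) & 22 & 5.7 & --\\
$10\%$ uncertainty on $B$, no control region & 17 & 5.6 & 0.6\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion and caveats}
\label{sec:discussion}

The improvement has two origins. The $HA$ rate carries no factor $\cba^2$, and the $A$ boson is fast enough to place its decay products outside the region available to top pairs. No top-mass veto has been applied, and $A\to gg$ and $H\to ZZ$ have not been counted.

The statements in this paper do not all have the same status. Equations~(\ref{eq:boundary})--(\ref{eq:leakbound}) are proved under their stated conditions. Equation~(\ref{eq:r}) is first order in the distance from the boundary, and it ignores the shift of the $m_{bb}$ spectrum caused by radiation. The values of $\epsilon$, $K$ and $r_0$ and the response model of Eq.~(\ref{eq:zeta}) are assumptions. The numbers of Ref.~\cite{HashemiML} come from a fast detector simulation, whereas ours are analytic. A simulation should in particular test $r_0$, since particles from a $W$ that are clustered into a $b$ jet evade the boundary.

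As in Ref.~\cite{HashemiML}, the baseline contains no shape uncertainty. The yield near a boundary is sensitive to the jet energy scale, and the last row of Table~\ref{tab:stress} shows the cost of leaving such an effect unconstrained. The $m_{bb}$ sidebands at the same value of $\Lambda$ offer a way to constrain it with data.

The result also relies on a light $A$. This is part of the benchmark, but the $ZH$ search does not need it and remains the more general probe. The benchmark further predicts $H^+H^-$ production, which we have not included in either region.

\section{Conclusions}
\label{sec:conclusions}

The $b$-jet pair in $e^+e^-\to t\bar t$ has a light-cone endpoint that radiation does not move, and its distribution near that endpoint can be written in closed form. In the degenerate Type-I benchmark, the signal $HA\to WWb\bar b$ lies beyond the endpoint for masses below $206\GeV$.

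Under the stated detector inputs, adding this channel raises the best published significance by factors of $3.7$, $2.4$ and $1.3$ at $160$, $180$ and $200\GeV$. It also extends the expected exclusion down to $|\cba|\,\tb=0.02$--$0.03$, which covers most of the band that $ZH$ production leaves open. The gain is substantial at $160$ and $180\GeV$, marginal at $200\GeV$, and absent at higher masses.

\appendix

\section{Pseudoscalar widths}
\label{app:widths}

We use the standard expressions~\cite{Anatomy}, with the factor $\cot^2\beta$ removed:
\begin{equation}
\Gamma_b=1.23\,\frac{3G_F\,m\,\overline m_b^2}{4\sqrt2\,\pi},\qquad
\Gamma_g=2\,\frac{G_F\alpha_s^2m^3}{16\sqrt2\,\pi^3}\Bigl(\frac{\arcsin^2\!\sqrt y}{y}\Bigr)^2,\qquad
y=\frac{m^2}{4m_t^2}.
\end{equation}
The prefactors represent QCD corrections, rounded upwards for the gluons. For the three masses, $\overline m_b=2.74$, $2.72$, $2.69\GeV$ and $\alpha_s=0.109$, $0.107$, $0.1055$. This gives $\Gamma_g=1.9$, $2.7$ and $3.8~\mathrm{MeV}$. Charm quarks and tau leptons add $0.5$--$0.6~\mathrm{MeV}$ to $\Gamma_f$.

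For $A\to Z^*h$, let $\Delta=m-m_h$ and $a=m_Z^2-\Delta^2$. The momentum of $h$ obeys $p\le(m+m_h)\sqrt{\Delta^2-q^2}/(2m)$. Therefore
\begin{align}
\Gamma_{Zh}&\le\frac{G_Fm_Z\Gamma_Z}{\sqrt2\,\pi^2}\int_0^{\Delta^2}\frac{p^3\,dq^2}{(m_Z^2-q^2)^2}\nonumber\\
&\le\frac{G_Fm_Z\Gamma_Z}{\sqrt2\,\pi^2}\Bigl(\frac{m+m_h}{2m}\Bigr)^3
\Bigl[2\Delta+\frac{a\Delta}{m_Z^2}-3\sqrt a\,\arctan\frac{\Delta}{\sqrt a}\Bigr].
\end{align}
The last expression equals $0.045$, $0.43$ and $2.45~\mathrm{MeV}$.

\section{Spin factor and leakage integral}
\label{app:spin}

Relative to isotropic decays, the joint density of the two $b$ directions has terms linear in each top polarisation and one correlation term. The linear terms are weighted by the analysing powers $\alpha_i=(2z_i-1)/(3-2z_i)$, and the correlation term is at most $\alpha_1\alpha_2$.

The variables $\hat\xi$ and $M$ are invariant under rotations about the top axis. Only the longitudinal polarisation therefore contributes. At Born level it is
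\begin{equation}
P_t=\frac{4\beta_t\sum F_VF_A}{\sum\bigl[(3-\beta_t^2)F_V^2+2\beta_t^2F_A^2\bigr]}=-0.15 .
\end{equation}
The sums run over the two electron chiralities, whose combined $\gamma/Z$ couplings are $(F_V,F_A)=(-0.82,0.39)$ and $(-0.54,-0.34)$.

The enhancement is thus at most $1+0.15(\alpha_1+\alpha_2)+\alpha_1\alpha_2$. This is $1.28$ on shell, where $\alpha_i=0.40$. It stays below $1.5$ when one analysing power rises to $0.7$ in the off-shell tail, and we adopt $F=1.5$.

With Eq.~(\ref{eq:zeta}) and $p(u)$ the normalised Cauchy density,
\begin{equation}
Y=\frac{0.03}{\xi_0}\int du\;p(u)\,G\Bigl(\frac{\xi_0-z-u}{0.03}\Bigr),\qquad
G(t)=\varphi(t)-t\,[1-\Phi(t)],
\end{equation}
where $\varphi$ and $\Phi$ are the standard normal density and distribution function. A binned evaluation by hand gives $0.0039$, $0.0119$ and $0.042$ for $\xi_0=0.840$, $0.804$ and $0.760$. These values are rounded upwards in Table~\ref{tab:yields}.

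\end{document}
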